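\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{obs}[teor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lie}{\mathcal{L}_B}
\newcommand{\Om}{\overline{\Omega}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[A short proof for the Grad--Rubin problem]{A short proof of the solvability of the MHS equations with Grad--Rubin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of S\'anchez-Sim\'on del Pino and Vel\'azquez on the magnetohydrostatic equations with Grad--Rubin boundary conditions in general domains. The unknown is the pressure on the inflow boundary. An elementary identity for the total pressure shows that, in the linear problem, it satisfies an equation of the form identity plus compact. The argument covers two and three dimensions at once and uses no integral kernels, pseudodifferential operators or index theory.
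\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A plasma at rest is in equilibrium when the Lorentz force balances the pressure gradient. In terms of the magnetic field $B$, the current $j$ and the pressure $p$, this is the system of magnetohydrostatics (MHS),
\begin{equation}\label{mhs}
j\times B=\nabla p,\qquad j=\nabla\times B,\qquad \dv B=0 ,
\end{equation}
a basic model in solar physics and in magnetic confinement.

Suppose that the field enters a domain $\Omega$ through a part $\Gamma_-$ of the boundary and leaves through the remaining part $\Gamma_+$. One of the problems posed by Grad and Rubin \cite{GR} is
\begin{equation}\label{bvp}
\left\{\begin{array}{ll}
(\nabla\times B)\times B=\nabla p,\quad \dv B=0 & \text{in }\Omega,\\
B\cdot n=f & \text{on }\partial\Omega,\\
B_\tau=g & \text{on }\Gamma_-,
\end{array}\right.
\end{equation}
where $n$ is the outer unit normal and $B_\tau=B-(B\cdot n)n$.

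If $B$ is read as a velocity and $-p$ as the Bernoulli function, \eqref{mhs} is the steady Euler system. In that setting Alber \cite{Alber} constructed rotational flows by transporting the vorticity from the inflow boundary, where he prescribed the Bernoulli function and the normal vorticity. Further boundary conditions are studied in \cite{AV0,BW,Yang}. Problem \eqref{bvp} was first solved in periodic channels, in two dimensions in \cite{AV} and in three in \cite{ASV}. S\'anchez-Sim\'on del Pino and Vel\'azquez then treated general domains with a cavity \cite{SV}, and more recently fields near a dipole in an exterior domain \cite{SV2}. The purpose of this article is to give a short proof of the main theorem of \cite{SV}.

\subsection{Main ideas and techniques}

The difficulty in \eqref{bvp} is that the current on $\Gamma_-$ is not among the data. In \cite{SV} it is found by inverting a linear operator $A[B]$. We recall this operator, and the function $\phi$ in the next statement, in Subsections \ref{sec2D} and \ref{sec3D}.

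\begin{teor}[{\cite[Theorems 1.1, 2.5 and 2.17]{SV}}]\label{main}
Let $0<\alpha<\tilde\alpha<1$ and let $\Omega\subset\R^d$, $d\in\{2,3\}$, be as in Subsection \ref{assumptions}. Let $B_0\in C^{2,\tilde\alpha}(\Om)$ be a solution of \eqref{mhs} without zeros, with $\nabla\times B_0\in C^{2,\alpha}(\Om)$ and $\pm B_0\cdot n>0$ on $\Gamma_\pm$. Suppose that $A[B_0]$ has trivial kernel and, if $d=2$, that $A[B_0]^{-1}(\partial_n\phi)$ vanishes nowhere.

Then for every sufficiently small $M>0$ there is $\delta>0$ with the following property. If $f\in C^{2,\alpha}(\partial\Omega)$ and the tangent field $g\in C^{2,\alpha}(\Gamma_-)$ satisfy $\int_{\partial\Omega}f=0$ and
\[
\|f-B_0\cdot n\|_{C^{2,\alpha}}+\|g-B_{0,\tau}\|_{C^{2,\alpha}}+\|\nabla\times B_0\|_{C^{2,\alpha}}\le\delta,
\]
then \eqref{bvp} has a solution $(B,p)\in C^{2,\alpha}(\Om)$ with $\|B-B_0\|_{C^{2,\alpha}}\le M$. It is the only such solution, up to adding a constant to $p$.
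\end{teor}

\begin{obs}
Theorem 1.1 of \cite{SV} is presented there as an informal version of Theorems 2.5 and 2.17. We have stated the precise version, whose planar case includes the hypothesis on $A[B_0]^{-1}(\partial_n\phi)$. The constants depend on $\Omega$, $\alpha$ and $B_0$. We prove slightly more in Theorem \ref{general}: $B_0$ need only be $C^{2,\alpha}$, it need not solve \eqref{mhs}, and the constants are locally uniform in $B_0$.
\end{obs}

The proof in \cite{SV} expands the Poisson and Biot--Savart kernels along field lines. It obtains the continuity of $B\mapsto A[B]$ from bounds for pseudodifferential operators with rough symbols, and the index of $A[B]$ from its principal symbol. This is done separately in each dimension.

We keep the outer scheme of \cite{Alber,AV,ASV,SV}: we freeze $B$, solve $(\nabla\times W)\times B=\nabla p$ for $(W,p)$, and show that $B\mapsto W$ is a contraction in a weaker norm. The linear problem is solved in three steps.
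\begin{itemize}
\item Given $q=p|_{\Gamma_-}$, an explicit formula produces a field $W$ that meets every requirement except the one on $W\cdot n|_{\Gamma_-}$. Call the error $e$.
\item The linearized total pressure $P=p+B\cdot W$ is harmonic up to lower order terms. Comparing its Dirichlet and Neumann data on $\Gamma_-$ shows that $\Lambda q+\D e$ is of lower order. Here $\Lambda$ is a Dirichlet-to-Neumann map and $\D$ is an oblique derivative operator.
\item The operator $\D$ is injective by Hopf's lemma. Hence the Fredholm alternative for compact operators turns uniqueness into existence. A compactness argument gives bounds that are uniform in $B$.
\end{itemize}
The formulas in the first step are steady forms of the classical transformations of Clebsch and Weber, see \cite{Serrin}. The idea of recovering the inflow vorticity from an elliptic problem for the pressure comes from the work of Kazhikhov and his collaborators on the time dependent Euler equations \cite{KR}, \cite[Chapter 4]{AKM}; see also \cite{GKM}. Our contribution is to use the pressure to build an injective parametrix for the steady problem.

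The method also gives quickly the main example of \cite{SV}, Theorem 1.4 there.

\begin{teor}\label{annulus}
Let $\Omega=\{x\in\R^d:1<|x|<L\}$, $d\in\{2,3\}$, and $B_0=x/|x|^d$. Then the conclusion of Theorem \ref{main} holds.
\end{teor}

\subsection{General assumptions}\label{assumptions}

As in \cite{SV}, $\Omega=\Omega_1\setminus\overline{\Omega}_0$, where $\Omega_0\Subset\Omega_1$ are bounded, simply connected domains with smooth connected boundaries $\Gamma_-=\partial\Omega_0$ and $\Gamma_+=\partial\Omega_1$. For $d=3$, both $\Gamma_-$ and $\Omega$ are then simply connected. We extend $n$ to a smooth field on $\Om$ which has unit length near $\partial\Omega$.

We fix $\alpha\in(0,1)$ and write $|\cdot|_k$ for the $C^{k,\alpha}$ norm, on $\Om$ or on the boundary. The Jacobian matrix of a field $W$ is $DW=(\partial_jW_i)_{ij}$, and we put
\[
\J W=DW-DW^T,\qquad\text{so that}\qquad (\nabla\times W)\times B=(\J W)B .
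\]
The entries of $\J W$ are, up to sign, the components of $\nabla\times W$ or zero.

A field $B\in C^{2,\alpha}(\Om;\R^d)$ is \emph{admissible} if $\pm B\cdot n>0$ on $\Gamma_\pm$ and the field line through every point of $\Om$, followed backwards, reaches $\Gamma_-$ in finite time. This is what is needed to define $A[B]$. We will check that it follows from the hypotheses of Theorem \ref{main}.

\subsection{Plan of the paper}

In Section \ref{outline} we state the general result, reduce it to a linear statement, and deduce Theorem \ref{main} in each dimension. Section \ref{auxiliary} collects three standard tools. The linear statement is proved in Section \ref{linear}, and Theorem \ref{annulus} in Section \ref{application}. No result of \cite{SV} is used.

\section{Main result and outline of the proof}\label{outline}

\subsection{The fixed point argument}

\begin{defi}
An admissible field $B_0$ is \emph{nondegenerate} if $W=0$ for every solution $(W,p)\in C^{2,\alpha}(\Om)$ of
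\begin{equation}\label{homog}
(\J W)B_0=\nabla p,\quad \dv W=0\ \text{ in }\Omega,\qquad W=0\ \text{ on }\Gamma_-,\qquad W\cdot n=0\ \text{ on }\Gamma_+ .
\end{equation}
\end{defi}

\begin{teor}\label{general}
Let $B_0$ be nondegenerate and divergence free. There are $M_0,C_0>0$ such that, if $\int_{\partial\Omega}f=0$ and
\[
\varepsilon:=|f-B_0\cdot n|_2+|g-B_{0,\tau}|_2+|\nabla\times B_0|_1\le M_0/C_0,
\]
then \eqref{bvp} has a solution $(B,p)\in C^{2,\alpha}(\Om)$ with $|B-B_0|_2\le C_0\varepsilon$. Up to a constant in $p$, it is the only solution with $|B-B_0|_2\le M_0$. The same constants work if $B_0$ is replaced by any divergence free field $B_0'$ with $|B_0'-B_0|_2\le M_0$.
\end{teor}

The last sentence matters because $\varepsilon$ contains the curl of $B_0$ while the constants depend on $B_0$. It shows, for instance, that the theorem applies to all divergence free fields close to a nondegenerate potential field.

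Given an admissible $B$ and fields $F\in C^{1,\alpha}(\Om)$, $G\in C^{2,\alpha}(\Om)$, consider the linear problem
\begin{equation}\label{lin}
\left\{\begin{array}{ll}
(\J W)B=\nabla p+F,\quad \dv W=0 & \text{in }\Omega,\\
W=G & \text{on }\Gamma_-,\\
W\cdot n=G\cdot n & \text{on }\Gamma_+,
\end{array}\right.
\qquad \int_{\Gamma_-}p=0 .
\end{equation}
By a solution we always mean a pair $(W,p)\in C^{2,\alpha}(\Om)$, and we write $q=p|_{\Gamma_-}$. The following result is proved in Section \ref{linear}.

\begin{prop}\label{linprop}
Let $B_0$ be nondegenerate. There are $M_0,C>0$ such that every $B$ with $|B-B_0|_2\le 2M_0$ is admissible and has the following properties.
\begin{enumerate}
\item[(i)] Every solution of \eqref{lin} satisfies $|W|_1+|q|_2\le C(|F|_1+|G|_2)$. In particular, there is at most one solution.
\item[(ii)] If $F=0$ and $\int_{\partial\Omega}G\cdot n=0$, then \eqref{lin} has a solution, and
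\begin{equation}\label{high}
|W-G|_2\le C\big(|\J G|_1+|\dv G|_1+|W-G|_1+|q|_2\big).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{general}]
Extending the boundary data, choose $G$ with $G\cdot n=f$ on $\partial\Omega$, $G_\tau=g$ on $\Gamma_-$ and $|G-B_0|_2\le C\varepsilon$. Then $|\J G|_1+|\dv G|_1\le C\varepsilon$. By the Arzel\`a--Ascoli theorem, the ball $X=\{B:|B-B_0|_2\le M_0\}$ is complete for the distance given by $|\cdot|_1$. For $B\in X$, let $T[B]=W$, where $(W,p)$ solves \eqref{lin} with this $G$ and with $F=0$. The fixed points of $T$ are exactly the fields in $X$ that solve \eqref{bvp}.

The pair $(W-B_0,p)$ solves \eqref{lin} with force $-(\J B_0)B$ and boundary data $G-B_0$. By (i), $|W-B_0|_1+|q|_2\le C\varepsilon$. Every term on the right of \eqref{high} is therefore at most $C\varepsilon$, and so
\[
|T[B]-B_0|_2\le C_1\varepsilon,\qquad |\J T[B]|_1\le C\varepsilon .
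\]
Next let $W_i=T[B_i]$ for $B_1,B_2\in X$. The difference $W_1-W_2$ solves \eqref{lin} for the field $B_1$, with force $(\J W_2)(B_2-B_1)$ and zero boundary data. By (i),
\[
|W_1-W_2|_1\le C|\J W_2|_1\,|B_1-B_2|_1\le C_2\,\varepsilon\,|B_1-B_2|_1 .
\]
Take $C_0=\max(C_1,2C_2M_0)$. For $\varepsilon\le M_0/C_0$, the map $T$ is a contraction of $X$, and Banach's theorem gives the result.

We have only used that the centre of $X$ is divergence free and that $X$ lies in the ball of Proposition \ref{linprop}. This proves the last assertion.
\end{proof}

To deduce Theorem \ref{main}, it remains to show that its hypotheses make $B_0$ nondegenerate. We then take $M\le M_0$ and $\delta\le M/C_0$, reducing $\delta$ by a fixed factor to pass from the $C^{2,\alpha}$ to the $C^{1,\alpha}$ norm of the curl. In the next two subsections $B_0$ is divergence free, has no zeros, and satisfies $\pm B_0\cdot n>0$ on $\Gamma_\pm$. A backward field line can thus leave $\Om$ only through $\Gamma_-$.

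\subsection{The 2D case}\label{sec2D}

Here $B_0$ is always admissible. Otherwise, by the Poincar\'e--Bendixson theorem, it would have a closed field line in $\Omega$. This curve cannot bound a disc in $\Omega$, since the disc would contain a zero of $B_0$. Nor can it surround $\Omega_0$, since the flux of $B_0$ through $\Gamma_-$ would then vanish.

We recall \cite[Definition 2.2]{SV}. Given $j_0\in C^{1,\alpha}(\Gamma_-)$, solve $B_0\cdot\nabla j=0$ with $j=j_0$ on $\Gamma_-$, and then $\Delta\varphi=j$ with $\varphi=0$ on $\partial\Omega$. Then $A[B_0]j_0=\partial_n\varphi|_{\Gamma_-}$. The function $\phi$ is harmonic, equal to $0$ on $\Gamma_-$ and to $1$ on $\Gamma_+$.

\begin{prop}
Suppose that $A[B_0]$ is injective, and that $\int_{\Gamma_-}j_0\,B_0\cdot n\ne0$ whenever $A[B_0]j_0=\partial_n\phi$. The latter holds in particular if $A[B_0]^{-1}(\partial_n\phi)$ vanishes nowhere. Then $B_0$ is nondegenerate.
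\end{prop}

\begin{proof}
Let $(W,p)$ solve \eqref{homog}. Then $W=\nabla^\perp\psi$, where $\psi=\partial_n\psi=0$ on $\Gamma_-$ and $\psi$ equals a constant $c$ on $\Gamma_+$. With $j=\Delta\psi$ and $j_0=j|_{\Gamma_-}$, the equation reads $jB_0^\perp=\nabla p$. Taking its curl and integrating it along $\Gamma_-$ gives, respectively,
\[
B_0\cdot\nabla j=0,\qquad \int_{\Gamma_-}j_0\,B_0\cdot n=0 .
\]
Hence $\varphi=\psi-c\phi$, and $A[B_0]j_0=-c\,\partial_n\phi$. If $c\ne0$, the function $-j_0/c$ contradicts the second hypothesis. So $c=0$, and $j_0=0$ by injectivity. It follows that $j=0$ and $\psi=0$.
\end{proof}

\subsection{The 3D case}\label{sec3D}

Here admissibility follows from the smallness of the curl. Let $u$ be harmonic with $\partial_nu=B_0\cdot n$, and put $r=B_0-\nabla u$. Since $\Omega$ is simply connected, a divergence free field tangent to $\partial\Omega$ satisfies the classical estimate $\sup|r|\le C_\Omega|\nabla\times r|_1$, see \cite{BvW}. If we choose $\delta$ so that $C_\Omega|\nabla\times B_0|_1<\min|B_0|$, then
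\[
B_0\cdot\nabla u\ge|B_0|\,(|B_0|-|r|)>0\quad\text{on }\Om .
\]
As $u$ is bounded, no backward field line stays in $\Om$ for all time.

We recall \cite[Definition 2.14]{SV}. Let $\nabla_\Gamma$ and $\dv_\Gamma$ be the gradient and divergence on $\Gamma_-$. Given $\psi\in C^{2,\alpha}(\Gamma_-)$, set $j_0=n\times\nabla_\Gamma\psi+\nabla_\Gamma\varphi$, and solve $(B_0\cdot\nabla)j=(j\cdot\nabla)B_0$ with $j=j_0$ on $\Gamma_-$. The function $\varphi$ is fixed, up to a constant, by requiring $\dv j=0$. This requirement is the elliptic equation
\begin{equation}\label{constraint}
\dv_\Gamma\big((B_0\cdot n)\,j_0\big)=0 .
\end{equation}
Finally $A[B_0]\psi=\dv_\Gamma W_\tau$, where $W$ is the unique field with $\nabla\times W=j$, $\dv W=0$ and $W\cdot n=0$ on $\partial\Omega$. Only the gradient of $\psi$ enters, so $\psi$ is understood modulo constants.

\begin{prop}
If $B_0$ is admissible and $A[B_0]$ has trivial kernel, then $B_0$ is nondegenerate.
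\end{prop}

\begin{proof}
Let $(W,p)$ solve \eqref{homog}, and put $j=\nabla\times W$. The curl of $j\times B_0=\nabla p$ is the transport equation for $j$. Since $W=0$ on $\Gamma_-$, the trace $j_0$ of $j$ is tangent to $\Gamma_-$. By the Hodge decomposition, $j_0=n\times\nabla_\Gamma\psi+\nabla_\Gamma\varphi$ with $\psi,\varphi\in C^{2,\alpha}(\Gamma_-)$. The tangential part of $j\times B_0=\nabla p$ gives $(B_0\cdot n)j_0=n\times\nabla_\Gamma p$, so \eqref{constraint} holds.

Therefore $A[B_0]\psi=\dv_\Gamma W_\tau=0$, and $\psi$ is constant. Multiplying \eqref{constraint} by $\varphi$ and integrating shows that $\varphi$ is constant too. Thus $j_0=0$, $j=0$ and $W=0$.
\end{proof}

This completes the proof of Theorem \ref{main}, given Proposition \ref{linprop}.

\section{Some auxiliary results}\label{auxiliary}

\subsection{The Laplace equation}

We use the following form of Schauder theory, see \cite[Chapter 6]{GT} and \cite[Chapter 3]{Tr}. The two boundary conditions are posed on different components of $\partial\Omega$, so there is no loss of regularity.

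\begin{teor}\label{schauder}
Let $\Gamma_D$ be $\Gamma_-$, $\Gamma_+$ or $\partial\Omega$, and let $\Gamma_N=\partial\Omega\setminus\Gamma_D$. For $\sigma\in C^{0,\alpha}(\Om)$, $h\in C^{2,\alpha}(\Gamma_D)$ and $k\in C^{1,\alpha}(\Gamma_N)$, the problem
\[
\Delta u=\sigma\ \text{ in }\Omega,\qquad u=h\ \text{ on }\Gamma_D,\qquad \partial_nu=k\ \text{ on }\Gamma_N
\]
has a solution with $|u|_2\le C(|\sigma|_0+|h|_2+|k|_1)$.
\end{teor}

By the maximum principle and Hopf's lemma, this is the only distributional solution in $C^1(\Om)$. So the theorem is also a regularity statement.

For $h\in C^{2,\alpha}(\Gamma_-)$, let $\Lambda h=\partial_nv|_{\Gamma_-}$, where $v$ is harmonic, $v=h$ on $\Gamma_-$ and $v=0$ on $\Gamma_+$. By Theorem \ref{schauder},
\[
\Lambda:C^{2,\alpha}(\Gamma_-)\longrightarrow C^{1,\alpha}(\Gamma_-)
\]
is an isomorphism.

\subsection{Field lines}

Extend the fields $B$ to compactly supported fields on $\R^d$ by a fixed bounded linear operator, and let $\Phi_t$ be the flow of $B$. If $B$ is admissible and $x\in\Om$, let $\theta(x)\ge0$ be the time at which the backward line from $x$ meets $\Gamma_-$. Let $\pi(x)=\Phi_{-\theta(x)}(x)$ be the point where it does so. Then
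\begin{equation}\label{thetapi}
B\cdot\nabla\theta=1,\quad D\pi\,B=0\ \text{ in }\Omega,\qquad \theta=0,\quad \pi=\mathrm{id}\ \text{ on }\Gamma_- .
\end{equation}
We write $\Lie V=DV\,B+DB^TV$ for the Lie derivative of $V$, viewed as a one-form. Note that $\Lie\nabla u=\nabla(B\cdot\nabla u)$ for $u\in C^2$.

\begin{lema}\label{flow}
Let $B_0$ be admissible. There are $M_1,C>0$ such that every $B$ with $|B-B_0|_2\le M_1$ is admissible, $|B\cdot n|\ge1/C$ on $\partial\Omega$, and $|\theta|_2+|\pi|_2\le C$. Moreover:
\begin{enumerate}
\item[(a)] for every $P\in C^{2,\alpha}(\Om)$ there is $u\in C^{2,\alpha}(\Om)$ with $B\cdot\nabla u=P$ and $u=0$ on $\Gamma_-$;
\item[(b)] every field $V\in C^{1,\alpha}(\Om)$ with $\Lie V\in C^{1,\alpha}(\Om)$ satisfies $|V|_1\le C\big(\|V\|_{C^{1,\alpha}(\Gamma_-)}+|\Lie V|_1\big)$.
\end{enumerate}
\end{lema}

\begin{proof}
The signs of $B\cdot n$ persist near $B_0$. The condition that $\Phi_{-t}(x)\notin\Om$ for some $t>0$ is open in $(x,B)$. Since $\Om$ is compact, all $B$ near $B_0$ are admissible, and $\theta$ is uniformly bounded.

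By the variational equations and Gronwall's inequality, $(t,x)\mapsto\Phi_t(x)$ is uniformly bounded in $C^{2,\alpha}$ on bounded sets. Let $\rho$ be a smooth defining function of $\Gamma_-$. The implicit function theorem, applied to $\rho(\Phi_{-\theta}(x))=0$, gives $\theta\in C^2(\Om)$ and
\[
\nabla\theta(x)=\frac{(D\Phi_{-\theta(x)})(x)^T\,\nabla\rho(\pi(x))}{(B\cdot\nabla\rho)(\pi(x))}.
\]
The denominator is bounded away from zero. This formula bounds $\theta$ and $\pi$ successively in $C^1$, $C^2$ and $C^{2,\alpha}$. Consequently the maps $x\mapsto\Phi_{-\lambda\theta(x)}(x)$, $0\le\lambda\le1$, which send $\Om$ into itself, are uniformly bounded in $C^{2,\alpha}$.

For (a), take $u(x)=\int_0^{\theta(x)}P(\Phi_{-s}(x))\,ds$. For (b), differentiating $D\Phi_{-s}(x)^TV(\Phi_{-s}(x))$ in $s$ gives
\[
V(x)=(D\Phi_{-\theta(x)})(x)^T\,V(\pi(x))+\int_0^{\theta(x)}D\Phi_{-s}(x)^T\,(\Lie V)(\Phi_{-s}(x))\,ds .
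\]
After the substitution $s=\lambda\theta(x)$, both claims follow from the product and chain rules.
\end{proof}

\subsection{Regularity for the div-curl system}

Let $\kappa$ be the surface divergence of $n$ on $\Gamma_-$. If a $C^1$ field $U$ equals $en$ on $\Gamma_-$, then computing $\dv U$ in an orthonormal frame containing $n$ gives
\begin{equation}\label{normal}
n\cdot\partial_nU=\dv U-\kappa e\qquad\text{on }\Gamma_- .
\end{equation}

\begin{lema}\label{divcurl}
Let $U\in C^{1,\alpha}(\Om;\R^d)$ satisfy $U_\tau=0$ on $\Gamma_-$ and $U\cdot n=0$ on $\Gamma_+$. If $N=|\J U|_1+|\dv U|_1+|U|_1$ is finite, then $U\in C^{2,\alpha}(\Om)$ and $|U|_2\le CN$.
\end{lema}

\begin{proof}
In the sense of distributions, $\Delta U_i=\sum_j\partial_j(\J U)_{ij}+\partial_i\dv U$, so $|\Delta U|_0\le CN$. Hence $e=U\cdot n$ satisfies $|\Delta e|_0\le CN$. Moreover $e=0$ on $\Gamma_+$, and $\partial_ne=\dv U-\kappa e$ on $\Gamma_-$ by \eqref{normal}. Theorem \ref{schauder} gives $|e|_2\le CN$. Now
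\[
U=en\ \text{ on }\Gamma_-,\qquad \partial_nU=(\J U)n+\nabla e-Dn^TU\ \text{ on }\Gamma_+ .
\]
We conclude by applying Theorem \ref{schauder} to each component of $U$.
\end{proof}

\section{The linear problem}\label{linear}

In this section $B_0$ is admissible and $|B-B_0|_2\le M_1$. The constants $C$ depend only on $\Omega$, $\alpha$ and $B_0$.

\subsection{Prescribing the pressure}

We drop from \eqref{lin} the condition on $W\cdot n|_{\Gamma_-}$, and prescribe instead the pressure $q\in C^{2,\alpha}(\Gamma_-)$:
\begin{equation}\label{aux}
\left\{\begin{array}{ll}
(\J W)B=\nabla p+F,\quad \dv W=0 & \text{in }\Omega,\\
W_\tau=G_\tau,\quad p=q & \text{on }\Gamma_-,\\
W\cdot n=G\cdot n & \text{on }\Gamma_+ .
\end{array}\right.
\end{equation}
In terms of $P=p+B\cdot W$, the first equation reads
\begin{equation}\label{gradP}
\nabla P=DW\,B+DB^TW-F=\Lie W-F .
\end{equation}

\begin{lema}\label{auxlemma}
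Every solution of \eqref{aux} satisfies
\begin{equation}\label{low}
|W|_1+|p|_1\le C\big(|F|_1+|G|_1+|q|_1\big).
\end{equation}
If $F=0$, then \eqref{aux} has exactly one solution, and it satisfies \eqref{high}.
\end{lema}

\begin{proof}
Given a solution, take $u$ as in Lemma \ref{flow}(a) and put $V=W-\nabla u$. By \eqref{gradP},
\[
\Lie V=F,\quad B\cdot V=-p\ \text{ in }\Omega,\qquad V_\tau=G_\tau\ \text{ on }\Gamma_- .
\]
Since $B$ is transversal to $\Gamma_-$, the conditions $V_\tau=G_\tau$ and $B\cdot V=-q$ determine $V$ there. By Lemma \ref{flow}(b), $|V|_1$, and hence $|p|_1$, is bounded by the right side of \eqref{low}. The same is true of $|u|_2$, by Theorem \ref{schauder}, because
\begin{equation}\label{potential}
\Delta u=-\dv V,\qquad u=0\ \text{ on }\Gamma_-,\qquad \partial_nu=(G-V)\cdot n\ \text{ on }\Gamma_+ .
\end{equation}
This proves \eqref{low}, and with it uniqueness.

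Now let $F=0$. Define
\begin{equation}\label{clebsch}
p=q\circ\pi,\qquad V=D\pi^T(G\circ\pi)-p\nabla\theta,\qquad W=V+\nabla u,
\end{equation}
where $u$ solves \eqref{potential}. Then $p\in C^{2,\alpha}$, $W\in C^{1,\alpha}$, $\dv W=0$, and the boundary conditions in \eqref{aux} hold. The second derivatives of $\pi$, $\theta$ and $u$ cancel in $\J W$:
\[
\J W=D\pi^T\big((\J G)\circ\pi\big)D\pi+\nabla p\,\nabla\theta^T-\nabla\theta\,\nabla p^T .
\]
By \eqref{thetapi} we have $B\cdot\nabla p=0$ and $(\J W)B=\nabla p$. The formula also shows that $|\J W|_1\le C(|\J G|_1+|q|_2)$. Lemma \ref{divcurl}, applied to $W-G$, gives $W\in C^{2,\alpha}$ and \eqref{high}.
\end{proof}

\subsection{The equation for the pressure}

Put $b=B\cdot n$ on $\Gamma_-$, and define a bounded operator $\D:C^{2,\alpha}(\Gamma_-)\to C^{1,\alpha}(\Gamma_-)$ by
\[
\D e=\Lambda(be)-b^{-1}B_\tau\cdot\nabla(be).
\]

\begin{lema}\label{injective}
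The operator $\D$ is injective.
\end{lema}

\begin{proof}
Let $e\ne0$. Changing its sign if necessary, we may assume that $h=be$ has a positive maximum, attained at $x\in\Gamma_-$. There $B_\tau\cdot\nabla h=0$. The harmonic function equal to $h$ on $\Gamma_-$ and to $0$ on $\Gamma_+$ is not constant and attains its maximum at $x$. By Hopf's lemma, $\D e(x)=\Lambda h(x)>0$.
\end{proof}

The next lemma is the main point of the proof. Observe that its right side involves only $|q|_1$, although $\Lambda$ loses one derivative.

\begin{lema}\label{key}
Let $(W,p)$ solve \eqref{aux}, and let $e=(W-G)\cdot n$ on $\Gamma_-$. Then
\[
|\Lambda q+\D e|_1\le CN,\qquad\text{where }N=|F|_1+|G|_2+|q|_1 .
\]
\end{lema}

\begin{proof}
We write $O(N)$ for a function on $\Gamma_-$ whose $C^{1,\alpha}$ norm is at most $CN$. By \eqref{low}, $|W|_1+|P|_1+|e|_1\le CN$. We compute $\partial_nP$ on $\Gamma_-$ in two ways.

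First, take the divergence of \eqref{gradP}. Since $\dv W=0$, the second derivatives of $W$ drop out:
\[
\Delta P=\tr(DW\,DB)+\dv(DB^TW-F),\qquad\text{so}\qquad |\Delta P|_0\le CN .
\]
Let $\chi$ be a fixed smooth function equal to $1$ near $\Gamma_-$ and to $0$ near $\Gamma_+$. Let $v$ be the harmonic function equal to $\chi P$ on $\partial\Omega$. Then $\chi P-v$ vanishes on $\partial\Omega$, and
\[
|\Delta(\chi P-v)|_0\le C(|\Delta P|_0+|P|_1)\le CN .
\]
By Theorem \ref{schauder}, $\partial_nP=\Lambda(P|_{\Gamma_-})+O(N)$. On $\Gamma_-$ we have $W=G+en$, so $P=q+be+B\cdot G$ there. Thus
\begin{equation}\label{first}
\partial_nP=\Lambda q+\Lambda(be)+O(N).
\end{equation}

Second, put $U=W-G$ and take the normal component of \eqref{gradP}. This gives $\partial_nP=n\cdot DU\,B+O(N)$. Split $B=B_\tau+bn$, and use $U=en$ on $\Gamma_-$ together with \eqref{normal}:
\[
n\cdot DU\,B=B_\tau\cdot\nabla e+b\,(\dv U-\kappa e).
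\]
Since $\dv U=-\dv G$ and $|b|_2\le C$, we obtain
\begin{equation}\label{second}
\partial_nP=B_\tau\cdot\nabla e+O(N)=b^{-1}B_\tau\cdot\nabla(be)+O(N).
\end{equation}
Subtracting \eqref{second} from \eqref{first} proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{linprop}}

Let $B_0$ be nondegenerate.

\begin{proof}[Proof of (i)]
A solution of \eqref{lin} is a solution of \eqref{aux} with $e=0$ and $\int_{\Gamma_-}q=0$. Since $\Lambda$ is an isomorphism, Lemma \ref{key} and \eqref{low} give
\begin{equation}\label{apriori}
|W|_1+|q|_2\le C\big(|F|_1+|G|_2+|q|_1\big).
\end{equation}
It therefore suffices to show that $|q|_1\le C(|F|_1+|G|_2)$ for all $B$ close enough to $B_0$.

If this fails, there are fields $B_k\to B_0$ in $C^{2,\alpha}$ and corresponding solutions $(W_k,p_k)$ of \eqref{lin} with
\[
|q_k|_1=1,\qquad |F_k|_1+|G_k|_2\to0 .
\]
By \eqref{apriori}, $q_k$ is bounded in $C^{2,\alpha}$. Along a subsequence, $q_k\to q$ in $C^{1,\alpha}$, where $q\in C^{2,\alpha}(\Gamma_-)$, $|q|_1=1$ and $\int_{\Gamma_-}q=0$.

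Let $(W,p)$ solve \eqref{aux} for the field $B_0$, with this $q$ and with $F=G=0$. Then $(W_k-W,p_k-p)$ solves \eqref{aux} for the field $B_k$, with data
\[
F_k+(\J W)(B_0-B_k),\qquad G_k,\qquad q_k-q .
\]
All three tend to zero in $C^{1,\alpha}$, so $W_k\to W$ by \eqref{low}. Since $W_k=G_k$ on $\Gamma_-$, we get $W=0$ there. Thus $(W,p)$ solves \eqref{homog}, and $W=0$. Then $p$ is constant, and $q=0$ because it has mean zero. This contradicts $|q|_1=1$.
\end{proof}

\begin{proof}[Proof of (ii)]
Fix $B$ in the ball where (i) holds. For $q\in C^{2,\alpha}(\Gamma_-)$, let $W_q$ be the field solving \eqref{aux} with $F=G=0$, and define
\[
Eq=W_q\cdot n|_{\Gamma_-}+\int_{\Gamma_-}q .
\]
By Lemma \ref{auxlemma}, $E$ is a bounded linear operator on $C^{2,\alpha}(\Gamma_-)$. The divergence theorem gives $\int_{\Gamma_-}W_q\cdot n=0$. Hence, for every $h$ of mean zero,
\begin{equation}\label{equiv}
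Eq=h\quad\Longleftrightarrow\quad \int_{\Gamma_-}q=0\ \text{ and }\ W_q\cdot n=h\ \text{ on }\Gamma_- .
\end{equation}
Taking $h=0$ and using (i), we see that $E$ is injective.

We claim that $E$ is onto. The operator $R=-\Lambda^{-1}\D$ is bounded on $C^{2,\alpha}(\Gamma_-)$, and it is injective by Lemma \ref{injective}. By Lemma \ref{key},
\[
|q-REq|_2\le C\big|\Lambda q+\D(W_q\cdot n)\big|_1+C\Big|\int_{\Gamma_-}q\Big|\le C|q|_1 .
\]
Since $C^{2,\alpha}$ embeds compactly in $C^{1,\alpha}$, the operator $I-RE$ is compact on $C^{2,\alpha}(\Gamma_-)$. As $RE$ is injective, it is onto by the Fredholm alternative. Given $h$, we can therefore solve $REq=Rh$, and then $Eq=h$ because $R$ is injective. This proves the claim.

Finally, let $\int_{\partial\Omega}G\cdot n=0$, and let $W^0$ be the field solving \eqref{aux} with this $G$ and with $F=0$, $q=0$. By the divergence theorem, $h=(G-W^0)\cdot n|_{\Gamma_-}$ has mean zero. Take $q=E^{-1}h$. By \eqref{equiv}, $W=W^0+W_q$ and $p=q\circ\pi$ solve \eqref{lin}. The estimate \eqref{high} is part of Lemma \ref{auxlemma}.
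\end{proof}

\section{Application to annular domains}\label{application}

\begin{proof}[Proof of Theorem \ref{annulus}]
The field $B_0=x/|x|^d$ is admissible, divergence free and curl free. With $r=|x|$, we have $\pi(x)=x/r$ and $\theta=(r^d-1)/d$. By Theorem \ref{general}, it suffices to show that $B_0$ is nondegenerate.

Let $(W,p)$ solve \eqref{homog}. By uniqueness in Lemma \ref{auxlemma}, $W$ is given by \eqref{clebsch} with $G=0$:
\[
W=\nabla u-q(x/r)\nabla\theta,\qquad u=0\ \text{ on }\Gamma_- .
\]
For a spherical harmonic $Y$ of degree $\ell\ge1$, consider the harmonic function $h=S(r)Y(x/r)$, where
\[
S(r)=(\ell+d-2)(r/L)^{\ell}+\ell\,(r/L)^{-(\ell+d-2)} .
\]
Then $S'(L)=0$ and $S'<0$ on $[1,L)$. Since $W$ is divergence free and tangent to $\partial\Omega$, we have $\int_\Omega W\cdot\nabla h=0$. Also $\int_\Omega\nabla u\cdot\nabla h=\int_{\partial\Omega}u\,\partial_nh=0$. Therefore
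\[
0=\int_\Omega q(x/r)\,\nabla\theta\cdot\nabla h=\Big(\int_1^Lr^{2d-2}S'(r)\,dr\Big)\int_{\Gamma_-}q\,Y .
\]
The first factor is negative, so $q$ is orthogonal to every such $Y$ and is constant. Then $W=\nabla(u-q\theta)$ is a divergence free gradient tangent to $\partial\Omega$, and so $W=0$.
\end{proof}

\end{document}
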